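\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\below}{\sqsubseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the characterization\\ of cyclic Schur groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is Schur if each of its Schur rings is the transitivity module
of a permutation group. Evdokimov, Kov\'acs and Ponomarenko showed that the
cyclic Schur groups are those of order $p^k$, $pq^k$, $2pq^k$, $pqr$ or $2pqr$,
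where $p,q,r$ are distinct primes and $k\ge 0$. We give a short proof of this
theorem which treats the five families together. The required automorphisms are
written down explicitly in terms of $p$-adic digits. Apart from the elementary
properties of Schur rings, the proof uses only the Leung--Man structure theorem.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a finite group. A {\it Schur ring}, or {\it S-ring}, over $G$ is a
subring of $\Q G$ spanned by the sums of the classes of a partition of $G$,
where the identity forms a class and inversion permutes the classes.
Schur~\cite{S33} observed that if a group $\Gamma\le\sym(G)$ contains all right
translations, then the orbits of the stabilizer of the identity in $\Gamma$ form
such a partition. The S-rings obtained in this way are called {\it schurian}.
Wielandt~\cite{W64} found the first S-ring that is not schurian, and this led to
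the following notion.\medskip

\noindent{\bf Definition (P\"oschel \cite{P74}).} {\it A Schur group is a finite
group over which all S-rings are schurian.}\medskip

The first cyclic groups shown to be Schur were those of prime power order
\cite{P74,GNP} and those of order $pq$ \cite{KP}. Evdokimov and Ponomarenko
discovered that some cyclic groups are not Schur \cite{EP01}, and later settled
the orders $p^3q$ and the orders with at most three prime factors, counted with
multiplicity \cite{EP12}. The complete answer is due to Evdokimov, Kov\'acs and
Ponomarenko \cite{EKP}. It is used in the classification of abelian Schur groups
\cite{R26}. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[\cite{EKP}]\label{t:main}
The group $\Z_n$ is Schur exactly when $n$ has one of the forms
\begin{equation}\label{e:list}
p^k,\quad pq^k,\quad 2pq^k,\quad pqr,\quad 2pqr
\end{equation}
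with distinct primes $p,q,r$ and an integer $k\ge 0$.
\end{theorem}

The necessity is proved in Section~\ref{s:nec}. The non-schurian S-ring used
there is essentially the one of \cite{EP01,EKP}. We describe it by its basic
sets, which allows a single direct verification for all $n$.

The main difficulty is the sufficiency, which we prove in the following form.

\begin{theorem}\label{t:suff}
Let $\A$ be an S-ring over $\Z_n$, where $n$ is as in \eqref{e:list}. If $x$ and
$y$ lie in the same basic set, then some automorphism of $\A$ fixes $0$ and
takes $x$ to $y$.
\end{theorem}

In \cite{EKP} this is proved by analysing a minimal counterexample, family by
family. That analysis relies on the theory developed in \cite{EP12}: generalized
wreath products of permutation groups, resolution of singularities, normal
S-rings, and the description of the non-schurian S-rings for $n$ with four prime
factors. We use none of this, and none of the earlier cases of
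Theorem~\ref{t:main}. Our only non-elementary tool is the Leung--Man theorem
(Theorem~\ref{t:LM}), which holds for every $n$ and makes no assertion about
schurity.

Here is the plan. An element of $\Z_n$ has one digit for each prime power
$u>1$ dividing $n$, and we call $u$ a {\it place}. The radicals of the basic sets
define a relation $\prec$ on the places. Certain antichains of this relation,
the {\it flat} sets, are sections of the S-ring (Section~\ref{s:flat}). For $n$
as in \eqref{e:list} these sections are cyclotomic, and a unit that preserves the
basic sets of one of them extends to a compatible family of such units on all of
them (Section~\ref{s:ext}). This is the only point where the form of $n$
matters. Theorem~\ref{t:suff} is then proved in Section~\ref{s:proof} by turning
the digits of $x$ into those of $y$. The general facts on S-rings that we need
are gathered in Section~\ref{s:aux}, and the automorphisms that change the digits
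are constructed in Section~\ref{s:aut}. These last two sections do not depend on
Sections~\ref{s:ext} and~\ref{s:proof}.

The closest earlier work in method is that of Evdokimov and Ponomarenko
\cite{EP16}. They introduced compatible families of units under the name of
multipliers, and proved by means of coset closures a schurity criterion for
quasidense S-rings in terms of the extension of multipliers. Our flat sets are
close to the sections used there. We do not appeal to that criterion, but obtain
an automorphism from a multiplier by a formula. The formula is that of
Muzychuk's generalized multipliers \cite{M04}. Our singular classes correspond
to the singular classes of composite order in \cite{EP12}. The four-element
configuration in the proof of Lemma~\ref{l:ext} is the one forbidden in interval
orders \cite{F70}, and gluing consistent local data along overlaps is an idea
familiar from \cite{V62}.\medskip

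{\bf Notation.} From now on all groups carrying S-rings are cyclic and written
additively. The following terminology and facts are standard, see
\cite[Ch.~IV]{W64} and \cite[Sections~2, 3]{EP16}.

The classes of the partition defining an S-ring $\A$ over $G$ are its {\it basic
sets}, and their number is its {\it rank}. If $\{g\}$ and $X$ are basic sets,
then so is $g+X$. An {\it $\A$-group} is a subgroup that is a union of basic
sets. Sums and intersections of $\A$-groups are $\A$-groups. For a basic set
$X$, so are $\grp X$ and the {\it radical} $\rad(X)=\{g: X+g=X\}$. The S-ring is
{\it dense} if all subgroups are $\A$-groups.

An {\it $\A$-section} is a quotient $S=U/L$ of $\A$-groups. The images of the
basic sets contained in $U$ are the basic sets of an S-ring $\A_S$ over $S$. The
section $\grp X/\rad(X)$ is the {\it principal section} of the basic set $X$.

We call $\A$ {\it cyclotomic} if its basic sets are the orbits of a group of
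units modulo $|G|$. The basic sets of a tensor product $\A_1\otimes\A_2$ are the
products $X_1\times X_2$ of basic sets of the factors. We call $\A$ a {\it proper
$U/L$-wreath product} if $0\ne L\le U\ne G$ are $\A$-groups and $L\le\rad(X)$ for
every basic set $X$ outside $U$. If $U$ and $L$ are not specified, we speak of a
{\it proper generalized wreath product}.

An {\it automorphism} of $\A$ is a permutation $f$ of $G$ such that $f(x)-f(y)$
and $x-y$ always lie in the same basic set. We write $\aut(\A)_0$ for the group
of automorphisms fixing $0$. Its elements preserve every basic set, and induce
automorphisms of $\A_S$ for every $\A$-section $S$. The S-ring $\A$ is schurian
if and only if $\aut(\A)_0$ is transitive on every basic set.

\section{Necessity in Theorem~\ref{t:main}}\label{s:nec}

As in \cite{EKP}, let $\Omega^*(m)$ be the number of prime factors of
$m/\gcd(2,m)$, counted with multiplicity. This function is additive on coprime
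factors, and $\Omega^*(m)\le 1$ means that $m$ divides twice a prime.

\begin{theorem}\label{t:nec}
If $n=n_1n_2$ with $\gcd(n_1,n_2)=1$ and $\Omega^*(n_1),\Omega^*(n_2)\ge2$, then
there is a non-schurian S-ring over $\Z_n$.
\end{theorem}

\begin{proof}
Let $\Z_n=G=G_1\times G_2$ with $|G_i|=n_i$. Write $n_i=\gcd(2,n_i)\,c_id_i$ with
$c_i,d_i>1$, and let $L_i\le U_i$ be the subgroups of $G_i$ of orders $c_i$ and
$\gcd(2,n_i)\,c_i$. Then
\[
|U_i/L_i|\le 2,\qquad |U_i|\ge 3,\qquad |G_i/L_i|\ge 3 .
\]
For $x\in G_i$ put $[x]=\{x\}$ if $x\in U_i$, and $[x]=x+L_i$ otherwise. Put
$U=U_1\times U_2$, and partition $G$ into the classes
\begin{align*}
&\{x_1,-x_1\}\times\{x_2,-x_2\}, &&(x_1,x_2)\in U,\\
&([x_1]\times[x_2])\cup([-x_1]\times[-x_2]), &&(x_1,x_2)\notin U.
\end{align*}

We first check that the span $\A$ of these classes is a ring, and hence an
S-ring. The span $\B_i$ of the sets $[x]$ is a ring, being the sum of $\Q U_i$
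and the ideal of $L_i$-invariant elements of $\Q G_i$. Let $\B$ be the ring of
elements of $\B_1\otimes\B_2$ that are invariant under $x\mapsto -x$. The classes
inside $U$ span a subring $\mathcal C$ of $\B$, because they are the orbits of a
group of automorphisms of $U$. The $L_i$-invariant elements of $\B$ form an ideal
$J_i$ of $\B$. Every class outside $U$ belongs to $J_1$ or $J_2$. Conversely,
$J_i\subset\A$: since $-x_i\equiv x_i\pmod{L_i}$ on $U_i$, the restriction to $U$
of an element of $J_i$ is invariant under changing the sign of the $i$th
coordinate, and therefore under changing the sign of either coordinate. Thus
$\A=\mathcal C+J_1+J_2$ is a ring.

Now consider the $\A$-sections
\[
S_0=G/(L_1\times L_2),\qquad S_1=(U_1\times G_2)/L_2,\qquad
S_2=(G_1\times U_2)/L_1 .
\]
In each of them all basic sets have the form $\{z,-z\}$. So any
$f\in\aut(\A)_0$ induces on $S_j$ an automorphism of the cycle defined by a
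generator, that is, multiplication by some $\varepsilon_j=\pm1$. Both $S_0$ and
$S_1$ map onto $G_2/L_2$, which has order at least $3$. Applying $f$ to a
generator of $G_2$, we get $\varepsilon_1=\varepsilon_0$. In the same way
$\varepsilon_2=\varepsilon_0$. Hence for $x=(x_1,x_2)\in U$ we have
$f(x)=(\varepsilon_1x_1,\varepsilon_2x_2)=\pm x$. But the basic set of a
generator of $U$ has four elements, so $\A$ is not schurian.
\end{proof}

The necessity follows from Theorem~\ref{t:nec} and the next lemma
(cf.\ \cite[Section~2]{EKP}).

\begin{lemma}\label{l:arith}
The integers \eqref{e:list} are exactly those of the following two types:
\begin{enumerate}
\item[\rm(I)] $n=sq^k$, where $q$ is a prime not dividing $s$, and $s$ divides
twice a prime;
\item[\rm(II)] $n=pqr$, $2pqr$ or $4qr$, where $p,q,r$ are distinct odd primes.
\end{enumerate}
Every other $n$ satisfies the hypothesis of Theorem~\ref{t:nec}.
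\end{lemma}

\begin{proof}
The first statement is obtained by separating in \eqref{e:list} the cases where
one of the primes is $2$. Suppose that $n$ does not satisfy the hypothesis of
Theorem~\ref{t:nec}, and factor it into powers of distinct primes. If some factor
$q^k$ has $\Omega^*(q^k)\ge2$, then $\Omega^*(n/q^k)\le1$ and $n$ is of type (I).
Otherwise every factor other than $2$ is an odd prime or $4$, and there are at
most three such factors. If there are three, $n$ is of type (II). If there are
fewer, it is of type (I).
\end{proof}

\section{Places and flat sets}\label{s:flat}

In this section $\A$ is an S-ring over $G=\Z_n$, with $n$ arbitrary.

A {\it place} is a prime power $u>1$ dividing $n$, and $p(u)$ denotes its prime.
Let $\Pi$ be the set of all places. For $H\le G$ let $\Pi(H)$ be the set of
places dividing $|H|$, and for a section put $\Pi(U/L)=\Pi(U)\setminus\Pi(L)$.
Sums and intersections of subgroups correspond to unions and intersections of
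their sets of places. For $T\subset\Pi$ put $n_T=\prod_{u\in T}p(u)$, so that a
section with set of places $T$ has order $n_T$. A set of places is {\it convex}
if together with $u$ and $v$ it contains every $z$ with $u\mid z\mid v$. The set
of places of any section is convex.

The element $e_u=n/u$ of $G$ has order $u$. Every $x\in G$ has a unique expansion
\[
x=\sum_{u\in\Pi}x_ue_u,\qquad 0\le x_u<p(u),
\]
which is the $p$-adic expansion in each Sylow subgroup. We call $x_u$ the
{\it digit} of $x$ at the place $u$. If $u$ is the greatest power of $p$ with
$x_u\ne y_u$, then the $p$-component of $x-y$ has order $u$. Hence
\begin{equation}\label{e:digits}
x-y\in H\quad\Longleftrightarrow\quad x_u=y_u\ \text{ for all } u\notin\Pi(H).
\end{equation}

\begin{definition}
For places $u$ and $v$ we write
\begin{enumerate}
\item[\rm(1)] $u\below v$, if $u\in\Pi(H)$ for every $\A$-group $H$ with
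$v\in\Pi(H)$;
\item[\rm(2)] $u\prec v$, if $u\in\Pi(\rad(X))$ for every basic set $X$ with
$v\in\Pi(\grp X)$.
\end{enumerate}
An antichain is a set of places containing no pair with $u\prec v$.
\end{definition}

The relation $\below$ is a preorder, and $u\mid v$ implies $u\below v$. The sets
$\Pi(H)$, where $H$ is an $\A$-group, are closed under union and intersection, so
they are exactly the down-sets of $\below$. An equivalence class of this preorder
is called {\it singular} if it contains more than one place. A place that lies in
no singular class is {\it regular}.

The basic set of $e_u$ does not contain $0$, so $e_u$ is not in its radical. Also
$\grp X$ and $\rad(X)$ are $\A$-groups. These two remarks give
\begin{equation}\label{e:prec}
u\not\prec u,\qquad\text{and}\qquad
u'\below u\prec v\below v'\ \Longrightarrow\ u'\prec v'.
\end{equation}
By definition, the places of a principal section form an antichain.

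\begin{lemma}\label{l:princ}
Let $P$ be the principal section of a basic set $X$. Then
$P=P_0\times P_1\times\dots\times P_t$, where $\A_{P_0}$ is cyclotomic and the
image of $X$ in $P$ is
\[
X_0\times(P_1\setminus\{0\})\times\dots\times(P_t\setminus\{0\})
\]
for a basic set $X_0$ of $\A_{P_0}$ that generates $P_0$ and has trivial radical.
The places of $P_0$ are regular, and $\Pi(P_1),\dots,\Pi(P_t)$ are singular
classes. If $u,v\in\Pi(P)$ and $u\below v$, then $u$ and $v$ belong to the same
factor, and $u\mid v$ if this factor is $P_0$.
\end{lemma}

\begin{proof}
The image of $X$ generates $P$ and has trivial radical, so $\A_P$ is not a proper
generalized wreath product. By Corollary~\ref{c:LM} it is the tensor product of a
cyclotomic S-ring $\A_{P_0}$ and S-rings $\A_{P_i}$ of rank~$2$ and composite
order. This gives the first statement. The $\A_P$-groups are the products of an
arbitrary subgroup of $P_0$ with some of $P_1,\dots,P_t$. Their sets of places
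are the down-sets of the restriction of $\below$ to $\Pi(P)$. Since $\Pi(P)$ is a
union of classes of $\below$, the remaining statements follow.
\end{proof}

\begin{corollary}\label{c:pair}
Let $u\below v$ and $u\not\prec v$. Then $u$ and $v$ are places of a common
principal section. Either they lie in the same singular class, or both are
regular and $u\mid v$.
\end{corollary}

\begin{proof}
There is a basic set $X$ with $v\in\Pi(\grp X)$ and $u\notin\Pi(\rad(X))$. As
$u\below v$, both are places of $\grp X$ and neither is a place of $\rad(X)$. Now
apply Lemma~\ref{l:princ}.
\end{proof}

For odd $m$ the units modulo $2m$ are the same as the units modulo $m$, so a
single even place carries no information about units. This explains the last
condition in the following definition.

\begin{definition}
A set of places is flat if it is a convex antichain of regular places, and the
number of even places in it is not equal to one.
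\end{definition}

Let $S$ be a convex antichain. By Corollary~\ref{c:pair}, the powers of a given
prime in $S$ are all regular or all singular. Therefore $S$ has a largest flat
subset $S^\circ$. It is obtained by deleting the singular places, and then the
even place if exactly one is left.

In Lemma~\ref{l:princ}, if $|P_0|\equiv2\pmod4$, then the subgroup of order $2$
splits off from the cyclotomic S-ring $\A_{P_0}$ as a tensor factor. So in all
cases $P$ and the image $\overline X$ of $X$ can be written as
\begin{equation}\label{e:princ}
P=P^\circ\times\prod_i Q_i,\qquad
\overline X=Y\times\prod_i(Q_i\setminus\{0\}),\qquad
\Pi(P^\circ)=\Pi(P)^\circ,
\end{equation}
where $\A_{P^\circ}$ is cyclotomic, and $Y$ is a basic set of it that consists of
generators and has trivial radical.

\begin{theorem}\label{t:dense}
Every flat set $T$ is the set of places of an $\A$-section $C$ such that $\A_C$
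is dense.
\end{theorem}

\begin{proof}
Let $E$ be the down-set of $\below$ generated by $T$. Suppose that
$u\below z\below v$ with $u,v\in T$. By \eqref{e:prec} we have $u\not\prec z$ and
$z\not\prec v$. So $u\mid z\mid v$ by Corollary~\ref{c:pair}, and $z\in T$ by
convexity. This shows that $E\setminus T$ is a down-set, and that $\below$
coincides with divisibility on $T$. Thus $(E\setminus T)\cup T'$ is a down-set
whenever $T'\subset T$ is closed under taking divisors in $T$. The $\A$-groups
with places $E$ and $E\setminus T$ define the required section.
\end{proof}

By Lemma~\ref{l:sect}(1), the S-ring $\A_C$ depends only on $T$, up to a group
isomorphism preserving basic sets. We denote it by $\A_T$. Let $K(T)$ be the
group of units modulo $n_T$ that fix every basic set of $\A_T$. If $\A_T$ is
cyclotomic, then $K(T)$ is the only group of units whose orbits are the basic
sets, because a group of units is determined by the orbit of a generator. Hence
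Lemma~\ref{l:sect}(2) gives the following.

\begin{lemma}\label{l:reduce}
Let $T\subset T'$ be flat sets and let $\A_{T'}$ be cyclotomic. Then $\A_T$ is
cyclotomic, and reduction modulo $n_T$ maps $K(T')$ onto $K(T)$.\qed
\end{lemma}

\begin{definition}[cf.\ \cite{EP16}]
A multiplier on a set $D\subset\Pi$ is a family of units $m_T\in K(T)$, indexed by
the flat subsets $T$ of $D$, such that $m_T\equiv m_{T'}\pmod{n_T}$ whenever
$T\subset T'$.
\end{definition}

\section{Extending multipliers in the five families}\label{s:ext}

Throughout this section $\A$ is an S-ring over $\Z_n$, where $n$ is of type (I) or
(II) in Lemma~\ref{l:arith}. Our goal is the following theorem. Its two
statements are Lemma~\ref{l:cyc} and the case $D=\Pi$ of Lemma~\ref{l:ext}.

\begin{theorem}\label{t:ext}
For every flat set $T$,
\begin{enumerate}
\item[\rm(1)] the S-ring $\A_T$ is cyclotomic,
\item[\rm(2)] every element of $K(T)$ is the $T$-component of a multiplier on
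$\Pi$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:cyc}
If $T$ is flat, then $\A_T$ is cyclotomic.
\end{lemma}

\begin{proof}
Let $T$ be a counterexample with $n_T$ minimal, and let $C$ be a section with
places $T$. Since $\A_C$ is dense, it has no tensor factor of rank $2$ and
composite order. By Corollary~\ref{c:LM} it is a proper $U/L$-wreath product. By
density we may shrink $L$ and enlarge $U$ so that $|L|$ and $l=|C:U|$ are primes.
A generator $c$ of the Sylow subgroup $C_l$ lies outside $U$. So its basic set
contains $c+L$, and this basic set lies in $C_l$. Hence $|L|=l$. Since $L\le U$,
we have $|C_l|=l^j$ with $j\ge2$.

Suppose that $l^j=4$. Write $C=\Z_4\times C'$, so that $U=\{0,2\}\times C'$. Since
$\{(2,0)\}$ is a basic set, the basic sets inside $U$ are $\{0\}\times Z$ and
$\{2\}\times Z$, where $Z$ is a basic set of $\A_{C'}$. A basic set outside $U$ is
$L$-invariant, so it equals $\{1,3\}\times Z$, where $Z$ is its projection to
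$C'$. This projection is a basic set of $\A_{C'}$, as $\Z_4$ and $C'$ are
$\A_C$-groups. Thus $\A_C$ is the tensor product of a cyclotomic S-ring over
$\Z_4$ and $\A_{C'}$. The latter is cyclotomic by the minimality of $T$, a
contradiction.

So $l^j\ne4$. Then $n=sq^k$ is of type (I) and $l=q$. The set $T_q$ of powers of
$q$ in $T$ is flat. Applying Corollary~\ref{c:pair} to its least and greatest
elements, we find a principal section $P$ with $T_q\subset\Pi(P)$. Hence
$T_q\subset R$, where $R=\Pi(P)^\circ$. As $\A_R$ is cyclotomic,
Lemma~\ref{l:reduce} shows that $T\not\subset R$. Now in any flat set the places
dividing $s$ form a flat set. There is at most one nonempty flat set of divisors
of $s$, namely $\{p\}$ if $s\in\{p,2p\}$ with $p$ an odd prime, and $\{2,4\}$ if
$s=4$. Since $T\not\subset R$, it follows that no place in $R$ divides $s$. Thus
$n_R=q^i$ with $i\ge j$.

The basic set of $c$ contains $c+L$, so $1+q^{j-1}\in K(T_q)$. By
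Lemma~\ref{l:reduce} there is $m\in K(R)$ with $m\equiv1+q^{j-1}\pmod{q^j}$. Since
$j\ge2$ and $q^j\ne4$, the binomial theorem gives
\[
m^{q^{i-j}}\equiv1+q^{i-1}\pmod{q^i}.
\]
So $K(R)$ contains all units congruent to $1$ modulo $q^{i-1}$. Then the set $Y$
in \eqref{e:princ} is a union of cosets of the subgroup of order $q$, although its
radical is trivial. This contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{l:ext}
Let $D\subset\Pi$ be convex, let $T\subset D$ be flat and let $m\in K(T)$. Then
there is a multiplier on $D$ with $m_T=m$.
\end{lemma}

\begin{proof}
We use induction on the number of places in $D$. If $D$ has even places but none
of them lies in a flat subset of $D$, we delete them all and apply induction. So
we may assume that
\begin{equation}\label{e:even}
\text{$D$ has no even place, or two even places of $D$ form an antichain.}
\end{equation}
If $D$ is an antichain, we lift $m$ to $K(D^\circ)$ by Lemmas~\ref{l:cyc}
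and~\ref{l:reduce}. The reductions of this lift form the required multiplier.

Suppose that $D$ is not an antichain. Choose nonempty sets $D^-,D^+\subset D$ such
that $u\prec v$ for all $u\in D^-$ and $v\in D^+$, with $D^-\cup D^+$ as large as
possible. They are disjoint by \eqref{e:prec}, and by maximality
\begin{equation}\label{e:max}
\begin{split}
D^-&=\{u\in D:\ u\prec v\text{ for all }v\in D^+\},\\
D^+&=\{v\in D:\ u\prec v\text{ for all }u\in D^-\}.
\end{split}
\end{equation}
So within $D$ the set $D^-$ is closed under divisors, and $D^+$ is closed under
multiples. Therefore the sets
\[
D_1=D\setminus D^+,\qquad D_2=D\setminus D^-,\qquad M=D_1\cap D_2
\]
are convex. Every flat subset of $D$ lies in $D_1$ or in $D_2$, since it is an
antichain. We claim that {\it $M$ has a largest flat subset $F$}.

Assume the claim, and let $T\subset D_1$, the other case being symmetric. By
induction there is a multiplier on $D_1$ with $m_T=m$. By induction again there is
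a multiplier on $D_2$ with the same $F$-component. The two families agree on all
flat subsets of $M$, because these lie in $F$. Any pair of nested flat subsets of
$D$ lies in $D_1$ or in $D_2$. So the union of the two families is the required
multiplier on $D$.

It remains to prove the claim. If $M$ is an antichain, take $F=M^\circ$. Otherwise
let $c\prec d$ be any such pair in $M$. By \eqref{e:max} there are $a\in D^-$ and
$b\in D^+$ with
\[
a\prec b,\qquad c\prec d,\qquad a\not\prec d,\qquad c\not\prec b .
\]
These four places are distinct. By \eqref{e:prec}, $a\mid c$ would give
$a\prec d$, and $c\mid a$ would give $c\prec b$. So $a$ and $c$ are coprime.
Likewise $b$ and $d$ are coprime.

If $n=sq^k$ is of type (I), then at least two of the four places divide $s$. Hence
$s$ is twice a prime, and both places dividing $s$ are among $a,b,c,d$. If $n$ is
of type (II), then $n=2pqr$ or $4qr$, and $a,b,c,d$ are all the places. In either
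case $n$ is even, $8\nmid n$, and all even places are among $a,b,c,d$. By
\eqref{e:even} there are two even places, and they form an antichain. So one of
them lies in $\{a,b\}$ and the other in $\{c,d\}$.

Thus $M$ contains exactly one even place $z$, and every pair $c\prec d$ in $M$
involves $z$. It follows that $M\setminus\{z\}$ is a convex antichain containing
all flat subsets of $M$. We take $F=(M\setminus\{z\})^\circ$.
\end{proof}

\section{Proof of Theorem~\ref{t:suff}}\label{s:proof}

Let $X$ be the basic set containing $x$ and $y$, and let $H=\grp X$. We may
replace $x$ by any of its images under $\aut(\A)_0$, all of which lie in $X$. Put
\[
S=\{u\in\Pi(H):\ u\not\prec v\text{ for all }v\in\Pi(H)\}.
\]
This is an antichain. By \eqref{e:prec} it is closed upwards in $\Pi(H)$ with
respect to $\below$, so it is convex and is a union of classes. Split $S$ into
{\it pieces}: the flat set $T=S^\circ$, the singular classes contained in $S$, and
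possibly one piece consisting of a single even place. By Corollary~\ref{c:pair},
places in different pieces are not related by $\below$. Hence for every piece $W$
the set $\Pi(H)\setminus W$ is a down-set, and so equals $\Pi(H_W)$ for an
$\A$-group $H_W$. The image of $X$ in $H/H_W$ is a basic set generating this
section. We now adjust the digits of $x$ in three steps.

First consider $T$. By Theorem~\ref{t:ext}(1) we have $y\equiv mx\pmod{H_T}$ for
some $m\in K(T)$. By Theorem~\ref{t:ext}(2) there is a multiplier on $\Pi$ with
$m_T=m$. Theorem~\ref{t:mult} then gives $f\in\aut(\A)_0$ with
$f(x)\equiv y\pmod{H_T}$. So by \eqref{e:digits} we may assume that $x_u=y_u$ for
all $u\in T$.

Next let $W$ be any other piece. Then $x,y\in H\setminus H_W$, so the strings of
digits $(x_u)_{u\in W}$ and $(y_u)_{u\in W}$ are both nonzero. If $W$ is a single
even place, they are equal. If $W$ is a singular class, then by
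Lemma~\ref{l:sing} interchanging these two strings defines an automorphism of
$\A$. It fixes $0$ and changes no digit outside $W$. So we may assume that
$x_u=y_u$ for all $u\in S$.

Now $y-x$ is a sum of elements $e_u$ with $u\in\Pi(H)\setminus S$. For each such
$u$ there is $v\in\Pi(H)$ with $u\prec v$. By Lemma~\ref{l:shift}, adding $e_u$ to
an element of $X$ does not change its $\aut(\A)_0$-orbit. Thus $x$ and $y$ lie in
the same orbit. This proves Theorem~\ref{t:suff}, and with it
Theorem~\ref{t:main}.\qed

\section{Auxiliary statements on S-rings}\label{s:aux}

We use the structure theorem of Leung and Man \cite{LM96,LM98} in its usual form
(see also \cite[Section~2]{Mi21}). In those papers a generalized wreath product is
called a wedge product.

\begin{theorem}[Leung--Man]\label{t:LM}
An S-ring over a finite cyclic group is cyclotomic, or has rank $2$, or is the
tensor product of S-rings over two nontrivial subgroups, or is a proper
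generalized wreath product.
\end{theorem}

\begin{corollary}\label{c:LM}
If an S-ring over a cyclic group is not a proper generalized wreath product, then
it is the tensor product of a cyclotomic S-ring and zero or more S-rings of rank
$2$ over groups of composite order.
\end{corollary}

\begin{proof}
If $\A_1$ is a proper $U/L$-wreath product and $\A_2$ is an S-ring over $G_2$, then
$\A_1\otimes\A_2$ is a proper $(U\times G_2)/L$-wreath product. So by
Theorem~\ref{t:LM} and induction, the given S-ring is a tensor product of
cyclotomic S-rings and S-rings of rank $2$. An S-ring of rank $2$ over a group of
prime order is cyclotomic, and so is a tensor product of cyclotomic S-rings.
\end{proof}

The next lemma is a form of the projective equivalence of sections used in
\cite{EP12}.

\begin{lemma}\label{l:sect}
Let $\A$ be an S-ring over $\Z_n$, and let $C=U/L$ and $C'=U'/L'$ be
$\A$-sections.
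\begin{enumerate}
\item[\rm(1)] If $\Pi(C)=\Pi(C')$, then some group isomorphism $C\to C'$ takes the
basic sets of $\A_C$ to those of $\A_{C'}$.
\item[\rm(2)] If $\Pi(C)\subset\Pi(C')$, then $\Pi(C)$ is the set of places of an
$\A_{C'}$-section.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) we have $U'\cap L=L\cap L'=U\cap L'$, and the $\A$-section
$(U\cap U')/(L\cap L')$ has the same places as $C$ and $C'$. So its natural maps to
$C$ and $C'$ are isomorphisms. They take basic sets to basic sets, since all of
these are images of the basic sets of $\A$ inside $U\cap U'$. In case (2) take the
section $((U\cap U')+L')/((L\cap U')+L')$.
\end{proof}

\section{Three special automorphisms}\label{s:aut}

Let $\A$ be an S-ring over $G=\Z_n$, with $n$ arbitrary. We keep the notation of
Section~\ref{s:flat} and construct the automorphisms used in the three steps of
Section~\ref{s:proof}. The first is a generalized multiplier in the sense of
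\cite{M04}.

\begin{theorem}\label{t:mult}
For every multiplier $(m_T)$ on $\Pi$ there is $f\in\aut(\A)_0$ with the following
property: if $U/L$ is an $\A$-section whose set of places $T$ is flat, then
\begin{equation}\label{e:mult}
f(x)-f(y)\equiv m_T(x-y)\pmod L\qquad\text{whenever } x-y\in U.
\end{equation}
\end{theorem}

\begin{proof}
For a place $u$ put $I_u=\{z\in\Pi:\ z\mid u,\ z\not\prec u\}$. By \eqref{e:prec}
this is a convex antichain containing $u$. If $u$ is regular, then so are all
places in $I_u$, by Corollary~\ref{c:pair}. Let $\mu_u$ be an integer representing
$m_{I_u}$ if $I_u$ is flat, and let $\mu_u=1$ otherwise. Then $\mu_u$ is coprime to
$u$. Define
\[
f(x)=\sum_{u\in\Pi}\mu_ux_ue_u,\qquad\text{so that}\qquad
f(x)-f(y)=\sum_{u\in\Pi}\mu_u(x_u-y_u)e_u .
\]
If $u$ is the greatest power of $p$ with $x_u\ne y_u$, then the $p$-components of
$x-y$ and $f(x)-f(y)$ both have order $u$. So $x-y$ and $f(x)-f(y)$ generate the
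same subgroup. In particular, $f$ is a permutation, and clearly $f(0)=0$.

Let us prove \eqref{e:mult}. By \eqref{e:digits} only places of $U$ contribute to
the above sum, and $e_u\in L$ for $u\in\Pi(L)$. So it suffices to show that
$\mu_ue_u\equiv m_Te_u\pmod L$ for $u\in T$. The order of $e_u$ modulo $L$ is
$n_J$, where $J=\{z\in T: z\mid u\}$. Note that $J\subset I_u$. If $n_J=2$, then
$\mu_u\equiv m_T\pmod{n_J}$ because both are odd. Otherwise $J$ and $I_u$ are flat,
and $\mu_u\equiv m_J\equiv m_T\pmod{n_J}$. This proves \eqref{e:mult}.

Finally, let $x-y$ lie in a basic set $X$ with principal section $P$. Then
$f(x)-f(y)\in\grp X$, and we look at its components in the decomposition
\eqref{e:princ}. The factor $P^\circ$ is identified with the quotient of $\grp X$
whose set of places is $T=\Pi(P)^\circ$. By \eqref{e:mult} the
$P^\circ$-component lies in $m_TY=Y$. Each $Q_i$-component is nonzero, because
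$f(x)-f(y)$ generates the same subgroup as $x-y$. So the image of $f(x)-f(y)$ in
$P$ lies in $\overline X$, which means that $f(x)-f(y)\in X$.
\end{proof}

\begin{lemma}\label{l:sing}
Let $W$ be a singular class. Let $f$ be a permutation of $G$ that applies a fixed
permutation to the string of digits $x_W=(x_u)_{u\in W}$ and keeps all other
digits. Then $f$ is an automorphism of $\A$.
\end{lemma}

\begin{proof}
The element $f(x)-x$ depends only on $x_W$, and is a combination of the $e_u$ with
$u\in W$. Let $x-y$ lie in a basic set $X$ with principal section $P$. The sets
$\Pi(\grp X)$ and $\Pi(\rad(X))$ are unions of classes, so there are three cases.

If $W$ is disjoint from $\Pi(\grp X)$, then $x_W=y_W$ and $f(x)-f(y)=x-y$. If
$W\subset\Pi(\rad(X))$, then $f(x)-f(y)\in x-y+\rad(X)\subset X$. Otherwise
$W=\Pi(P_i)$ for some $i\ge1$ in Lemma~\ref{l:princ}. Then $f(x)-f(y)\in\grp X$,
and its image in $P$ differs from that of $x-y$ only in the $P_i$-component. By
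\eqref{e:digits}, the $P_i$-component of $x-y$ is nonzero if and only if
$x_W\ne y_W$, and $f$ preserves this condition. So again $f(x)-f(y)\in X$.
\end{proof}

The last automorphism is the standard one of a generalized wreath product.

\begin{lemma}\label{l:shift}
Let $u\prec v$, and let $X$ be a basic set with $v\in\Pi(\grp X)$. Then for every
$x\in X$ some element of $\aut(\A)_0$ takes $x$ to $x+e_u$.
\end{lemma}

\begin{proof}
Let $U$ be the $\A$-group generated by all basic sets whose radical does not
contain $e_u$. The basic set of $e_u$ is one of these, so $e_u\in U$. Since
$u\prec v$, we have $v\notin\Pi(U)$, and so $x\notin U$. Let $f$ add $e_u$ to the
elements of the coset $x+U$ and fix all other elements. Then $f$ is a permutation
fixing $0$. If $g-h\in U$, then $f(g)-f(h)=g-h$. If $g-h\notin U$, then $e_u$ lies
in the radical of the basic set of $g-h$, and $f(g)-f(h)$ differs from $g-h$ by a
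multiple of $e_u$. Thus $f$ is an automorphism of $\A$.
\end{proof}

\end{document}
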